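\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sE{{\mathfrak E}} \def\sH{{\mathfrak H}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sU{{\mathfrak U}}
\def\cC{{\mathcal C}} \def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\cK{{\mathcal K}} \def\cN{{\mathcal N}} \def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}} \def\cX{{\mathcal X}} \def\cY{{\mathcal Y}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dT{{\mathbb T}}
\def\dZ{{\mathbb Z}} \def\bS{{\mathbf S}}
\def\wh{\widehat} \def\uphar{{\upharpoonright\,}}
\def\ran{{\rm ran\,}} \def\clos{{\rm clos\,}} \def\dist{{\rm dist}}

\begin{document}
\title[The Schur algorithm along inner functions]
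{The Schur algorithm along inner functions and passive realizations of its iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the state operator of a simple conservative realization of an operator-valued Schur class function $\Theta$. Arlinski\u{\i} proved that the $(n+m)$-th Schur iterate of $\Theta$ is realized by compressing $A$ to $\ker D_{A^n}\cap\ker D_{A^{*m}}$. We extend this theorem from powers of the variable to arbitrary inner functions, and from conservative systems to arbitrary passive ones.

The compressions of a completely non-unitary contraction to the spaces $\ker D_{b(A)}\cap\ker D_{c(A)^*}$ are shown to define an action of the semigroup of pairs $(b,c)$ of scalar inner functions. For operator-valued inner $\beta$ and co-inner $\gamma$ we map the passive realizations of $\Theta$ onto the passive realizations of its free parameter modulo $\beta H^\infty\gamma$. For $\gamma=I$ this map is an order isomorphism on controllable realizations and preserves the minimal optimal one. Two examples mark the limits of the theory: the composition law fails for general operator-valued inner functions, and the set of $n$ for which the $n$-th Schur iterate is inner can be arbitrary.
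\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be holomorphic in the unit disk $\dD$ with $|f|\le1$. The algorithm of I.~Schur \cite{Schur} produces the functions
\[
f_0=f,\qquad f_{n+1}(\lambda)=\frac{f_n(\lambda)-f_n(0)}{\lambda(1-\overline{f_n(0)}f_n(\lambda))}.
\]
The iterate $f_n$ is the free parameter that singles out $f$ among the functions bounded by one and congruent to $f$ modulo $\lambda^nH^\infty$. Replacing $\lambda^n$ by a Blaschke product leads to the Nevanlinna--Pick problem, and replacing it by a singular inner function leads to continuous analogs of the algorithm.

All Hilbert spaces below are complex and separable, and may be zero. We write $P_\sL$ for the orthogonal projection onto a subspace $\sL$. For a contraction $T$ we put $D_T=(I-T^*T)^{1/2}$ and $\sD_T=\clos\ran D_T$. The variable on the unit circle $\dT$ is $\xi$, normalized Lebesgue measure is $m$, and $H^2_-=L^2\ominus H^2$. The \emph{Schur class} $\bS(\sM,\sN)$ consists of the holomorphic functions on $\dD$ whose values are contractions from $\sM$ to $\sN$. Such a function is \emph{inner}, \emph{co-inner} or \emph{bi-inner} if its boundary values are a.e.\ isometric, co-isometric or unitary. We put $\Theta^\sim(\lambda)=\Theta(\bar\lambda)^*$. Two functions \emph{coincide} if they differ by constant unitary factors on the left and right. A scalar function $b$ is identified with $bI$.

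The Schur iterates of $\Theta=\Theta_0\in\bS(\sM,\sN)$ are the uniquely determined functions $\Theta_{n+1}\in\bS(\sD_{\Gamma_n},\sD_{\Gamma_n^*})$, where $\Gamma_n=\Theta_n(0)$, such that
\begin{equation}\label{alg}
\Theta_n=\Gamma_n+\lambda D_{\Gamma_n^*}\Theta_{n+1}(I+\lambda\Gamma_n^*\Theta_{n+1})^{-1}D_{\Gamma_n}.
\end{equation}
Conversely, \eqref{alg} defines a Schur function for every choice of a contraction $\Gamma_n$ and a Schur function $\Theta_{n+1}$; see \cite{BC}. Our starting point is the following result of Yu.~Arlinski\u{\i}. The terminology is recalled in Section~\ref{sys}.

\begin{theorem}[{\cite[Theorems 3.1, 6.5, 6.7]{Arl}}]\label{old}
Let $A$ be a completely non-unitary contraction and let $A_{n,m}$ be its compression to $\ker D_{A^n}\cap\ker D_{A^{*m}}$. Then $(A_{n,m})_{k,l}=A_{n+k,m+l}$, and the characteristic function of $A_{n,m}$ coincides with the pure part of the $(n+m)$-th Schur iterate of the characteristic function of $A$. If $A$ is the state operator of a simple conservative realization of $\Theta$, then $A_{n,m}$ is the state operator of a simple conservative realization of $\Theta_{n+m}$.
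\end{theorem}

The first step for defect numbers one goes back to \cite{AGT}, and rational inner scalar functions are treated in \cite{FKK}. Theorem~\ref{old} was later applied to block CMV matrices \cite{ArlCMV} and to shorted operators \cite{ArlT}. For passive systems, \cite[Proposition 6.1]{Arl} gives two realizations $\zeta_1,\zeta_2$ of $\Theta_1$. In \cite{ArlKYP} the passive realizations of $\Theta$ are matched with those of $\lambda\Theta_1$, on the same state space and with optimality preserved.

By an \emph{inner pair} for $\bS(\sM,\sN)$ we mean a pair $(\beta,\gamma)$ with $\beta\in\bS(\sN_0,\sN)$ inner and $\gamma\in\bS(\sM,\sM_0)$ co-inner. The set
\[
\bS(\Theta;\beta,\gamma)=\{\Psi\in\bS(\sM,\sN):\ \Psi-\Theta\in\beta H^\infty\gamma\}
\]
is parametrized by a Schur class, and we denote by $\Theta_{\beta,\gamma}$ the parameter of $\Theta$ itself (Section~\ref{red}). Here $H^\infty$ stands for the bounded holomorphic functions with values in operators from $\sM_0$ to $\sN_0$. The function $\Theta_{\lambda^n,\lambda^m}$ coincides with $\Theta_{n+m}$. Our results are the following. None of them requires a nondegeneracy assumption.

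\smallskip
1) For scalar inner $b,c$ let $A_{[b,c]}$ be the compression of a completely non-unitary contraction $A$ to $\ker D_{b(A)}\cap\ker D_{c(A)^*}$. Then
\[
(A_{[b,c]})_{[b',c']}=A_{[bb',cc']},
\]
and the characteristic function of $A_{[b,c]}$ coincides with the pure part of $(\Phi_A)_{bc,1}$, where $\Phi_A$ is the characteristic function of $A$ (Theorem~\ref{contr}).

2) For every inner pair and every passive realization $\tau$ of $\Theta$ there is a canonical passive realization $\tau_{\beta,\gamma}$ of $\Theta_{\beta,\gamma}$, and all passive realizations of $\Theta_{\beta,\gamma}$ arise in this way. The map $\tau\mapsto\tau_{\beta,1}$ is an order isomorphism between the controllable passive realizations of the two functions, and it preserves the minimal optimal one (Theorem~\ref{main}).

3) The law $(\tau_{\beta,\gamma})_{b,c}=\tau_{b\beta,c\gamma}$ holds for all passive $\tau$ and all scalar inner $b,c$. A version with operator-valued second factors holds for matrix-valued functions and for interpolation at interior points (Theorems~\ref{two} and \ref{main}). In general that version is false (Theorem~\ref{nontrans}).

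4) The set of $n$ for which $\Theta_n$ is inner can be any set of nonnegative integers (Theorem~\ref{pattern}). So strong stability is neither inherited nor reflected by the compressions of Theorem~\ref{old}.

\smallskip
A single reduction of a conservative system (Section~\ref{red}) is classical. It is the method of unitary extensions of Adamyan, Arov and Kre\u{\i}n \cite{AAK}, developed in \cite{AG}, \cite{Kh}, \cite{BK}; we include proofs in the form we need. The description of passive systems by dilations is due to Arov \cite{Arov}; see also \cite{AKP}. For matrix functions and completely indeterminate problems, step-by-step interpolation belongs to the theory of regular $J$-inner functions \cite{AD}. The contribution of this paper is the composition law in the general operator case, the passive theory, and the two examples.

\section{Conservative and passive systems}\label{sys}

\subsection{Basic definitions}
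A system $\tau=\{T;\sM,\sN,\sH\}$ is given by an operator
\[
T=\begin{bmatrix}D&C\\ B&A\end{bmatrix}:\sM\oplus\sH\to\sN\oplus\sH .
\]
It is \emph{passive}, \emph{isometric}, \emph{co-isometric} or \emph{conservative} if $T$ is contractive, isometric, co-isometric or unitary. It is a \emph{realization} of its transfer function $\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B$. The adjoint system $\tau^*=\{T^*;\sN,\sM,\sH\}$ realizes $\Theta^\sim$. Put
\[
\sU(\tau)=\bigcap_{n\ge0}\ker CA^n,\qquad \sU_*(\tau)=\bigcap_{n\ge0}\ker B^*A^{*n}.
\]
The system is \emph{observable} if $\sU(\tau)=\{0\}$, \emph{controllable} if $\sU_*(\tau)=\{0\}$, \emph{minimal} if both hold, and \emph{simple} if $\sU(\tau)\cap\sU_*(\tau)=\{0\}$. Systems related by a unitary map of the state spaces are \emph{unitarily similar}. If unitary maps of all three spaces are allowed, we call them \emph{unitarily equivalent}.

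We use the following facts \cite{Br}, \cite{SF}. Every Schur function has a simple conservative realization, unique up to unitary similarity. Every conservative system is the orthogonal sum of a simple one and a unitary operator on $\sU(\tau)\cap\sU_*(\tau)$, its \emph{unitary part}. It is simple exactly when $A$ is completely non-unitary. The characteristic function $\Phi_A$ is the transfer function of
\begin{equation}\label{Sigma}
\Sigma=\left\{\begin{bmatrix}-A&D_{A^*}\\ D_A&A^*\end{bmatrix};\sD_A,\sD_{A^*},\sH\right\}.
\end{equation}
For completely non-unitary $A$, the function $\Phi_A$ is inner (co-inner) if and only if $A^{*n}\to0$ ($A^n\to0$) strongly. Finally, the \emph{pure part} of a Schur function is what remains after its maximal constant unitary summand is removed. For a simple conservative system the pure part of the transfer function coincides with $\Phi_{A^*}$; see \cite[Proposition 4.5]{Arl}.

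\subsection{The scattering space}
Let $\tau$ be conservative. On the space $\cK=H^2_-(\sN)\oplus\sH\oplus H^2(\sM)$ define the unitary operator
\[
U(y,h,u)=\bigl(\bar\xi(y+Du(0)+Ch),\ Bu(0)+Ah,\ \bar\xi(u-u(0))\bigr).
\]
Inside $\cK$ we identify $\sM$ with the constants in $H^2(\sM)$, and $\sN$ with $\bar\xi\sN\subset H^2_-(\sN)$. Then $T=U\uphar(\sM\oplus\sH)$. The formulas
\[
\pi(\xi^ku)=U^{-k}u,\qquad \rho(\xi^ky)=U^{-k-1}y\qquad(u\in\sM,\ y\in\sN,\ k\in\dZ)
\]
define isometries $\pi:L^2(\sM)\to\cK$ and $\rho:L^2(\sN)\to\cK$. They extend the embeddings of $H^2(\sM)$ and $H^2_-(\sN)$. Computing Fourier coefficients gives
\begin{gather}
U\pi=\pi\bar\xi,\qquad U\rho=\rho\bar\xi,\qquad \rho^*\pi=\Theta,\label{gram1}\\
\rho^*h=\sum_{k\ge0}\xi^kCA^kh,\qquad \pi^*h=\sum_{k\ge0}\xi^{-k-1}B^*A^{*k}h\qquad(h\in\sH).\label{gram2}
\end{gather}
In particular,
\begin{equation}\label{unobs}
\begin{split}
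\sU(\tau)&=\sH\cap\ker\rho^*=\{h:\ U^nh\in\sH\text{ for all }n\ge0\},\\
\sU_*(\tau)&=\sH\cap\ker\pi^*=\{h:\ U^{-n}h\in\sH\text{ for all }n\ge0\}.
\end{split}
\end{equation}
The scattering space of $\tau^*$ can be identified with $\cK$. Then $U,\pi,\rho$ are replaced by $U^*,\rho\cF,\pi\cF$, where $(\cF f)(\xi)=\bar\xi f(\bar\xi)$.

If $\tau$ is simple, the ranges of $\pi$ and $\rho$ span $\cK$, so $U$ has absolutely continuous spectral measure. For scalar $\varphi\in H^\infty$, every invariant subspace of $U$ is then invariant under $\varphi(U)$, and $\varphi(A)=P_\sH\varphi(U)\uphar\sH$. For scalar inner $b$, the operator $b^\sim(U)$ is unitary and
\begin{equation}\label{mult}
\rho^*b^\sim(U)=\bar b\rho^*,\qquad \pi^*b^\sim(U)=\bar b\pi^*.
\end{equation}

\subsection{Dilations of passive systems}
Let $\wh\tau=\{\wh T;\sM,\sN,\wh\sH\}$ be conservative. Let $\cG_-,\cG_+$ be orthogonal subspaces of $\wh\sH$ with
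\[
U^*\cG_-\subset\cG_-,\qquad U\cG_+\subset\cG_+ .
\]
Put $\sH=\wh\sH\ominus(\cG_-\oplus\cG_+)$ and $T=P_{\sN\oplus\sH}\wh T\uphar(\sM\oplus\sH)$. We denote the resulting passive system by $\tau=\wh\tau/(\cG_-,\cG_+)$ and call $\wh\tau$ a \emph{dilation} of $\tau$.

By \eqref{unobs}, $\cG_+\subset\sU(\wh\tau)$ and $\cG_-\subset\sU_*(\wh\tau)$. The operator $\wh A$ is triangular with respect to $\cG_-\oplus\sH\oplus\cG_+$. Hence $\tau$ and $\wh\tau$ have the same transfer function, and \eqref{gram2} holds for $h\in\sH$ with the operators $A,B,C$ of $\tau$. It follows that
\begin{equation}\label{co}
\begin{split}
\tau\text{ is observable}&\iff\cG_+=\sU(\wh\tau)\cap\cG_-^\perp,\\
\tau\text{ is controllable}&\iff\cG_-=\sU_*(\wh\tau)\cap\cG_+^\perp.
\end{split}
\end{equation}

Every passive system has a dilation \cite{Arov}. Indeed, $\left[\begin{smallmatrix}T&D_{T^*}\\ D_T&-T^*\end{smallmatrix}\right]$ is a conservative system with input space $\sM\oplus\sD_{T^*}$ and output space $\sN\oplus\sD_T$. In its scattering space one takes $\cG_-=H^2(\sD_{T^*})$ and $\cG_+=H^2_-(\sD_T)$. Thus an isometric system has a dilation with $\cG_+=\{0\}$. Conversely, $\cG_+=\{0\}$ makes $T$ isometric, because $\wh T(\sM\oplus\sH)\perp\cG_-$. In the same way co-isometric systems correspond to $\cG_-=\{0\}$.

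\section{Conservative systems generated by an inner pair}\label{red}

\subsection{The reduced system}
Let $\tau$ be a conservative realization of $\Theta$ and let $(\beta,\gamma)$ be an inner pair. The subspaces
\[
\cQ_\beta=\{x\in\cK:\rho^*x\in\beta H^2(\sN_0)\},\qquad
\cP_\gamma=\{x\in\cK:\pi^*x\in\gamma^*H^2_-(\sM_0)\}
\]
are invariant under $U^*$ and $U$, respectively. Define
\begin{gather*}
\sH_{\beta,\gamma}=\cQ_\beta\cap\cP_\gamma\subset\sH,\qquad
\sE_{\beta,\gamma}=\cQ_\beta\cap U^*\cP_\gamma\subset\sM\oplus\sH,\\
\sM_{\beta,\gamma}=\sE_{\beta,\gamma}\ominus\sH_{\beta,\gamma},\qquad
\sN_{\beta,\gamma}=U\sE_{\beta,\gamma}\ominus\sH_{\beta,\gamma}.
\end{gather*}
These definitions make sense because
\begin{equation}\label{cap}
\sE_{\beta,\gamma}\cap U\sE_{\beta,\gamma}=\sH_{\beta,\gamma}.
\end{equation}
The conservative system
\[
\tau_{\beta,\gamma}=\{T\uphar\sE_{\beta,\gamma};\ \sM_{\beta,\gamma},\sN_{\beta,\gamma},\sH_{\beta,\gamma}\}
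\]
is the \emph{reduction} of $\tau$ by $(\beta,\gamma)$, and $\Theta_{\beta,\gamma}$ denotes its transfer function. Its state operator is the compression of $A$ to $\sH_{\beta,\gamma}$. We have $\tau_{1,1}=\tau$. Since $\cF\gamma^\sim H^2=\gamma^*H^2_-$, we also have
\begin{equation}\label{dual}
(\tau_{\beta,\gamma})^*=(\tau^*)_{\gamma^\sim,\beta^\sim}.
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\sU(\tau_{\beta,\gamma})=\sU(\tau)\cap\sH_{\beta,\gamma}$ and $\sU_*(\tau_{\beta,\gamma})=\sU_*(\tau)\cap\sH_{\beta,\gamma}$. Moreover, $\sU(\tau_{\beta,1})=\sU(\tau)$, and $\tau_{\beta,\gamma}$ has the same unitary part as $\tau$.
\item If $\tau$ is simple and $b,c$ are scalar inner functions, then $\tau_{b\beta,\gamma}$ and $\tau_{\beta,b\gamma}$ are unitarily equivalent, and
\[
\sH_{b,c}=\ker D_{b^\sim(A)}\cap\ker D_{c^\sim(A)^*}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
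(1) By \eqref{unobs}, $\sU(\tau_{\beta,\gamma})$ consists of the vectors whose forward $U$-orbit stays in $\sH_{\beta,\gamma}$. Such vectors lie in $\sU(\tau)$. Conversely, the forward orbit of a vector in $\sU(\tau)\cap\sH_{\beta,\gamma}$ stays in $\ker\rho^*\cap\cP_\gamma\subset\sH_{\beta,\gamma}$. The second equality is dual. It remains to note that $\sU(\tau)\subset\sH_{\beta,1}$ and $\sU(\tau)\cap\sU_*(\tau)\subset\sH_{\beta,\gamma}$.

(2) By \eqref{mult}, $b^\sim(U)$ maps $\cQ_{b\beta}$ onto $\cQ_\beta$ and $\cP_\gamma$ onto $\cP_{b\gamma}$. It commutes with $U$, so it gives the equivalence. For $h\in\sH$ the vector $b^\sim(U)h$ lies in $\cP_1$. Therefore $h\in\cQ_b$ if and only if $b^\sim(U)h\in\sH$, that is, $\|b^\sim(A)h\|=\|h\|$. The condition $h\in\cP_c$ is dual.
\end{proof}

\subsection{The free parameter}
Put $\sL=\sH\ominus\sH_{\beta,\gamma}$, and let $V$ be the restriction of $T$ to $(\sM\oplus\sL)\ominus\sM_{\beta,\gamma}$. Its range is $(\sN\oplus\sL)\ominus\sN_{\beta,\gamma}$. For a conservative system $\sigma=\{T_\sigma;\sM_{\beta,\gamma},\sN_{\beta,\gamma},\sH_\sigma\}$ let
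\[
\tau[\sigma]=\{V\oplus T_\sigma;\ \sM,\sN,\sL\oplus\sH_\sigma\}.
\]
This is the result of replacing $\tau_{\beta,\gamma}$ by $\sigma$ inside $\tau$.

Let $\cX=L^2(\sM)\ominus\gamma^*H^2_-$ and $\cY=L^2(\sN)\ominus\beta H^2$. For a bounded operator-valued function $K$ on $\dT$,
\begin{equation}\label{coset}
K\in\beta H^\infty\gamma\iff K\cX\perp\cY .
\end{equation}
Indeed, $\cX=\gamma^*H^2\oplus\ker\gamma$, with the kernel taken in $L^2(\sM)$, and this gives the direct implication. Conversely, let $K\cX\subset\beta H^2$. Then $K\ker\gamma$ is a subset of $H^2$ invariant under $\bar\xi$, so it is zero. Hence $K=\beta(\beta^*K\gamma^*)\gamma$, and $\beta^*K\gamma^*$ maps $H^2$ into $H^2$.

Taking orthogonal complements in the definitions, we get
\[
\cK_0:=\cK\ominus\sH_{\beta,\gamma}=\clos(\rho\cY+\pi\cX),\qquad
\cK_0\ominus\sM_{\beta,\gamma}=\clos(\rho\cY+\pi\xi\cX).
\]
On the last space $U$ acts by $\rho y+\pi\xi u\mapsto\rho\bar\xi y+\pi u$. By \eqref{gram1} and \eqref{coset}, the norms $\|\rho y+\pi u\|$ with $y\in\cY$, $u\in\cX$ are the same for all conservative realizations of all functions in $\bS(\Theta;\beta,\gamma)$. We always use this to identify their spaces $\cK_0$. After this identification they share $\sL$, $V$, $\sM_{\beta,\gamma}$ and $\sN_{\beta,\gamma}$. By Lemma~\ref{basic} and the uniqueness of simple conservative realizations, $\Psi_{\beta,\gamma}$ does not depend on the conservative realization chosen for $\Psi$.

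\begin{proposition}[cf.\ \cite{AAK}, \cite{AG}, \cite{Kh}]\label{param}
Up to unitary similarity, the systems $\tau[\sigma]$ are exactly the conservative realizations of the functions in $\bS(\Theta;\beta,\gamma)$, and $\tau[\sigma]_{\beta,\gamma}=\sigma$. The map $\Psi\mapsto\Psi_{\beta,\gamma}$ is a bijection of $\bS(\Theta;\beta,\gamma)$ onto $\bS(\sM_{\beta,\gamma},\sN_{\beta,\gamma})$, with inverse
\begin{equation}\label{AG}
\Psi(\lambda)=P_\sN Y(\lambda)\bigl(I-\lambda P_\sL Y(\lambda)\bigr)^{-1}\uphar\sM,\qquad
Y(\lambda)=V\oplus\Psi_{\beta,\gamma}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
The identification above shows that a conservative realization $\tau^1$ of a function in $\bS(\Theta;\beta,\gamma)$ is unitarily similar to $\tau[\tau^1_{\beta,\gamma}]$.

Conversely, let $\Psi,U_1,\pi_1,\rho_1$ belong to $\tau[\sigma]$. Its scattering space is $\cK_0\oplus\sH_\sigma$, and $U_1=U$ on $\cK_0\ominus\sM_{\beta,\gamma}$. Thus $U_1^{-n}\pi u=\pi\xi^nu$ for $u\in\cX$ and $n\ge0$. Since $\pi_1=\pi$ on $H^2(\sM)$,
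\[
\|\pi u-\pi_1u\|=\|\pi\xi^nu-\pi_1\xi^nu\|\le2\,\dist(\xi^nu,H^2)\to0 .
\]
So $\pi_1=\pi$ on $\cX$, and likewise $\rho_1=\rho$ on $\cY$. Hence $\tau[\sigma]_{\beta,\gamma}=\sigma$, and $\Psi\in\bS(\Theta;\beta,\gamma)$ by \eqref{coset}. This also proves surjectivity.

Given $u\in\sM$ and $\lambda\in\dD$, there are $l\in\sL$ and $h\in\sH_\sigma$ with
\[
(V\oplus T_\sigma)(u+\lambda l+\lambda h)=\Psi(\lambda)u+l+h .
\]
Eliminating $h$ gives $Y(\lambda)(u+\lambda l)=\Psi(\lambda)u+l$. Eliminating $l$ then gives \eqref{AG}, which proves injectivity.
\end{proof}

\section{Iterated reductions}

\subsection{A comparison lemma}
The systems $\tau$ and $\tau_{\beta,\gamma}$ have different scattering spaces, and an inner function of $U$ involves all powers of $U$. The next lemma allows us to compare the two functional calculi. The difference quotients in its proof are familiar from the theory of Toeplitz kernels; see \cite{CP}.

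\begin{lemma}\label{key}
For $j=1,2$ let $U_j$ be a unitary operator on $\cK_j$ with absolutely continuous spectral measure. Let $\sE$ be a common subspace of $\cK_1$ and $\cK_2$. Assume that in each $\cK_j$ it is the intersection of a $U_j$-invariant and a $U_j^*$-invariant subspace, and that
\begin{equation}\label{agree}
U_1z=z'\iff U_2z=z'\qquad(z,z'\in\sE).
\end{equation}
Then for every scalar inner function $b$,
\[
b(U_1)x=y\iff b(U_2)x=y\qquad(x,y\in\sE).
\]
\end{lemma}

\begin{proof}
Let $y=b(U_1)x$. For $w\in\dD$ put $k_w=(b-b(w))/(\xi-w)\in H^\infty$ and
\[
z_w=(U_1-w)^{-1}(y-b(w)x)=k_w(U_1)x=(\bar bk_w)(U_1)y .
\]
The function $\bar bk_w=\bar\xi(1-b(w)\bar b)/(1-w\bar\xi)$ is the conjugate of an $H^\infty$ function. So $z_w$ lies in every $U_1$-invariant subspace containing $x$ and in every $U_1^*$-invariant subspace containing $y$. Hence $z_w\in\sE$. Also $U_1z_w=wz_w+y-b(w)x\in\sE$, and \eqref{agree} gives
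\[
z_w=(U_j-w)^{-1}(y-b(w)x),\qquad j=1,2 .
\]
Let $p^j_{xy}$ be the density of the scalar spectral measure of $U_j$ associated with the vectors $x,y$. Then
\[
(1-|w|^2)\|z_w\|^2=\int_\dT\frac{1-|w|^2}{|\xi-w|^2}
\Bigl(p^j_{yy}-2\,{\rm Re}\bigl(b(w)p^j_{xy}\bigr)+|b(w)|^2p^j_{xx}\Bigr)dm .
\]
By Fatou's theorem the right-hand side has, almost everywhere, the radial limit $p^j_{yy}-2\,{\rm Re}(bp^j_{xy})+p^j_{xx}$. The integral of this limit is $\|y-b(U_j)x\|^2$. The left-hand side does not depend on $j$, so $\|y-b(U_2)x\|=\|y-b(U_1)x\|=0$. The converse follows by symmetry.
\end{proof}

\subsection{The composition law}
Let $\beta,\beta_2$ be inner functions whose values map into $\sN$. We call $\beta_2$ a \emph{tame multiple} of $\beta$ if $\beta_2H^2\subset\beta H^2$ and at least one of the following holds:
\begin{enumerate}
\item[(a)] $\beta_2=b\beta$ for a scalar inner function $b$;
\item[(b)] $\dim\sN<\infty$;
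\item[(c)] $\beta_2H^2$ is closed in $H^2(\sN)$ under locally uniform convergence in $\dD$.
\end{enumerate}
Condition (c) covers any family of tangential interpolation conditions, with multiplicities, at points of $\dD$.

\begin{theorem}\label{two}
Let $\Theta\in\bS(\sM,\sN)$, and let $(\beta,\gamma)$, $(\beta_2,\gamma_2)$ be inner pairs such that $\beta_2$ and $\gamma_2^\sim$ are tame multiples of $\beta$ and $\gamma^\sim$, respectively. Then there is an inner pair $(\beta',\gamma')$ such that
\begin{equation}\label{law}
\tau_{\beta_2,\gamma_2}=(\tau_{\beta,\gamma})_{\beta',\gamma'}
\end{equation}
for every conservative realization $\tau$ of $\Theta$. If $\beta_2=b\beta$ one can take $\beta'=b$, and if $\gamma_2=c\gamma$ one can take $\gamma'=c$.

Whenever \eqref{law} holds, with or without tameness,
\begin{equation}\label{lawf}
\{\Psi_{\beta,\gamma}:\Psi\in\bS(\Theta;\beta_2,\gamma_2)\}=\bS(\Theta_{\beta,\gamma};\beta',\gamma').
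\end{equation}
\end{theorem}

\begin{proof}
Reductions leave the unitary part unchanged, so we may take $\tau$ simple. Then $\tau'=\tau_{\beta,\gamma}=\{T';\sM',\sN',\sH'\}$ is simple too. Primes will mark the objects attached to $\tau'$. The space $\sE=\sM'\oplus\sH'$ lies in both $\cK$ and $\cK'$. We first find an inner $\beta'$ such that
\begin{equation}\label{claim}
x\in\cQ_{\beta_2}\iff x\in\cQ'_{\beta'}\qquad(x\in\sE).
\end{equation}

\emph{Case} (a). We have $\sE=\cQ_\beta\cap U^*\cP_\gamma$ in $\cK$ and $\sE=\cQ'_1\cap U'^*\cP'_1$ in $\cK'$. Let $z,z'\in\sE$. By \eqref{cap}, each of the relations $Uz=z'$ and $U'z=z'$ means that $z'\in\sH'$ and $T'z=z'$. So Lemma~\ref{key} applies to $U$ and $U'$. For $x\in\sE$ the vector $b^\sim(U)x$ lies in $U^*\cP_\gamma$, and therefore
\[
x\in\cQ_{b\beta}\iff b^\sim(U)x\in\sE\iff b^\sim(U')x\in\sE\iff x\in\cQ'_b .
\]

\emph{Cases} (b) \emph{and} (c). For $v\in\sN'$ we have $U^*v\in\cQ_\beta$, so $Ev:=\rho^*U^*v$ belongs to $H^2(\sN)$. This defines a holomorphic operator-valued function $E$ on $\dD$. Given $x=x_0\in\sE$, write $Ux_k=v_k+x_{k+1}$ with $v_k\in\sN'$ and $x_{k+1}\in\sH'$. Then
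\[
\rho'^*x=\sum_{k\ge0}\lambda^kv_k,\qquad \rho^*x_k=Ev_k+\lambda\rho^*x_{k+1}.
\]
The functions $\rho^*x_k$ are bounded in $H^2$, so iteration yields
\begin{equation}\label{E}
(\rho^*x)(\lambda)=E(\lambda)(\rho'^*x)(\lambda),\qquad\lambda\in\dD .
\end{equation}
(For factorizations of this type see \cite{Kh}, \cite{BBH}.)

In case (b) let $\cN=\beta_2H^1$, a closed subspace of $H^1(\sN)$. Since $\cQ_\beta$ has codimension at most $\dim\sN$ in $U\cQ_\beta$, the space $\sN'$ is finite-dimensional. Thus $E$ is a matrix with entries in $H^2$, and $f\mapsto Ef$ is continuous from $H^2(\sN')$ to $H^1(\sN)$. In case (c) let $\cN$ be the closure of $\beta_2H^2$ in the space of all holomorphic $\sN$-valued functions on $\dD$. The map $f\mapsto Ef$ is continuous from $H^2(\sN')$ to that space.

In both cases $\lambda\cN\subset\cN$ and $\cN\cap H^2(\sN)=\beta_2H^2$. The set $\{f\in H^2(\sN'):Ef\in\cN\}$ is a closed shift-invariant subspace. By the Beurling--Lax--Halmos theorem it equals $\beta'H^2$ with $\beta'$ inner. Now \eqref{E} gives \eqref{claim}.

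Applying \eqref{claim} to $\tau^*$, we obtain a co-inner $\gamma'$ such that
\[
x\in\cP_{\gamma_2}\iff x\in\cP'_{\gamma'}\qquad(x\in\sN'\oplus\sH').
\]
On the other hand,
\[
\sH_{\beta_2,\gamma_2}=\sH'\cap\cQ_{\beta_2}\cap\cP_{\gamma_2},\qquad
\sE_{\beta_2,\gamma_2}=\{x\in\sE:\ x\in\cQ_{\beta_2},\ T'x\in\cP_{\gamma_2}\}.
\]
Hence these spaces equal $\sH'_{\beta',\gamma'}$ and $\sE'_{\beta',\gamma'}$. Both systems in \eqref{law} are restrictions of $T$, so they are equal.

Finally, assume \eqref{law}. Replacing $\tau_{\beta_2,\gamma_2}$ by a conservative $\sigma$ inside $\tau$ gives the system $\tau[\tau'[\sigma]]$. By Proposition~\ref{param} its transfer function $\Psi$ runs over $\bS(\Theta;\beta_2,\gamma_2)$ as $\sigma$ varies. At the same time $\Psi_{\beta,\gamma}$ is the transfer function of $\tau'[\sigma]$, which runs over $\bS(\Theta_{\beta,\gamma};\beta',\gamma')$. This is \eqref{lawf}.
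\end{proof}

\subsection{Inner functions acting on contractions}

\begin{theorem}\label{contr}
Let $A$ be a completely non-unitary contraction. For scalar inner functions $b,c$ let $A_{[b,c]}$ be the compression of $A$ to $\ker D_{b(A)}\cap\ker D_{c(A)^*}$. Then:
\begin{enumerate}
\item $A_{[b,c]}$ is completely non-unitary, and up to unitary equivalence it depends only on $A$ and the product $bc$;
\item its characteristic function coincides with the pure part of $(\Phi_A)_{bc,1}$;
\item $(A_{[b,c]})_{[b',c']}=A_{[bb',cc']}$ for all scalar inner $b',c'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $b^\sim(A^*)=b(A)^*$. So, by Lemma~\ref{basic}, the reduction by $(c,b)$ of any simple conservative system with state operator $A^*$ is simple and has state operator $A_{[b,c]}^*$. Apply this to the system $\Sigma$ of \eqref{Sigma}. Since $\Sigma_{c,b}$ is unitarily equivalent to $\Sigma_{bc,1}$, we get (1) and (2). Theorem~\ref{two} gives $(\Sigma_{c,b})_{c',b'}=\Sigma_{cc',bb'}$, and (3) follows.
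\end{proof}

\begin{remark}
For $b_t=\exp\bigl(t\frac{\lambda+1}{\lambda-1}\bigr)$ the operators $b_t(A)$ form the contraction semigroup with cogenerator $A$. The maps $A\mapsto A_{[b_t,1]}$, $t\ge0$, form a one-parameter semigroup. This is a continuous Schur algorithm with no assumption on the defect operators.

The class of inner functions cannot be usefully enlarged. Let $b$ be a scalar Schur function that is not inner, and let $\|b(A)h\|=\|h\|$. In a simple conservative system with state operator $A$, the spectral measure of $h$ with respect to $U$ then vanishes on the set $\{|b|<1\}$. So $\rho^*h\in H^2$ and $\pi^*h\in H^2_-$ vanish on a set of positive measure. Hence both are zero, and $h=0$.
\end{remark}

\section{Passive realizations of the iterates}

\subsection{Reduction of a passive system}
Let $\tau=\wh\tau/(\cG_-,\cG_+)$ be a passive realization of $\Theta$, and write $\wh\sH'$ for the state space of $\wh\tau_{\beta,\gamma}$. Since $\rho^*$ vanishes on $\cG_+$ and $\pi^*$ vanishes on $\cG_-$, for $g_\pm\in\cG_\pm$ and $h\in\sH$ we have
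\begin{equation}\label{split}
g_-+h+g_+\in\wh\sH'\iff g_-+h\in\cQ_\beta\ \text{ and }\ h+g_+\in\cP_\gamma .
\end{equation}
In particular, $\cG_-\cap\wh\sH'=\cG_-\cap\cQ_\beta$ is $U^*$-invariant and $\cG_+\cap\wh\sH'=\cG_+\cap\cP_\gamma$ is $U$-invariant. We can therefore define
\begin{equation}\label{def}
\tau_{\beta,\gamma}=\wh\tau_{\beta,\gamma}/(\cG_-\cap\wh\sH',\ \cG_+\cap\wh\sH').
\end{equation}
Let $W_{\beta,\gamma}=P_\sH P_{\wh\sH'}\uphar\sH$. Below, $W^{-1/2}$ is the Moore--Penrose inverse of $W^{1/2}$, and $\|W^{-1/2}h\|=\infty$ if $h\notin\ran W^{1/2}$.

\begin{proposition}\label{intr}
Up to unitary similarity, $\tau_{\beta,\gamma}$ does not depend on the dilation. Its state space is $\clos P_{\wh\sH'}\sH$, that is, the Hilbert space obtained from $\sH$ with the form $(W_{\beta,\gamma}h,h)$. Here
\begin{equation}\label{W1}
(W_{\beta,1}h,h)=\inf_{u\in H^2(\sM)}
\bigl\{\|h\|^2+\|u\|^2-\dist^2\bigl(C(I-\lambda A)^{-1}h+\Theta u,\ \beta H^2\bigr)\bigr\},
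\end{equation}
the operator $W_{1,\gamma}$ is given by the same formula for $\tau^*$ and $\gamma^\sim$, and
\begin{equation}\label{W2}
\|W_{\beta,\gamma}^{-1/2}h\|^2=\|W_{\beta,1}^{-1/2}h\|^2+\|W_{1,\gamma}^{-1/2}h\|^2-\|h\|^2,\qquad h\in\sH .
\end{equation}
\end{proposition}

\begin{proof}
The orthogonal complement of $P_{\wh\sH'}\sH$ in $\wh\sH'$ is $\wh\sH'\cap(\cG_-\oplus\cG_+)$. By \eqref{split} it equals $(\cG_-\cap\wh\sH')\oplus(\cG_+\cap\wh\sH')$. This identifies the state space.

Since $P_{\wh\sH'}=I-P_{\cK_0}$, all three spaces of $\tau_{\beta,\gamma}$ are constructed from $\pi$, $\rho$ and $\sH$ inside $\clos(\ran\rho+\sH+\ran\pi)$. The system operator is a compression of $U$ between them. The inner product on this closed span and the form $(Ux,x')$ on it are determined by $\tau$, through \eqref{gram1}, \eqref{gram2} and $(Uh,h')=(Ah,h')$. Hence the choice of dilation is immaterial.

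For $\gamma=1$ we have $\cX=H^2(\sM)$, so
\[
(W_{\beta,1}h,h)=\dist^2(h,\cK_0)=\inf_{u\in H^2(\sM)}\bigl\{\|h+u\|^2-\|P_\cY\rho^*(h+u)\|^2\bigr\}.
\]
This is \eqref{W1}.

Finally, $W_{\beta,\gamma}=JJ^*$ with $J=P_\sH\uphar\wh\sH'$. Thus $\|W_{\beta,\gamma}^{-1/2}h\|=\inf\{\|x\|:Jx=h\}$. By \eqref{split} the square of this infimum is
\[
\|h\|^2+\inf\{\|g_-\|^2:g_-+h\in\cQ_\beta\}+\inf\{\|g_+\|^2:h+g_+\in\cP_\gamma\}.
\]
The second term vanishes when $\beta=1$ and the third when $\gamma=1$, which gives \eqref{W2}.
\end{proof}

For conservative $\tau$ the operators $W$ are projections, and \eqref{W2} says that $\sH_{\beta,\gamma}=\sH_{\beta,1}\cap\sH_{1,\gamma}$. The duality \eqref{dual} extends to passive systems by \eqref{def}.

\subsection{The first Schur iterate}
The blocks of a passive system can be written as
\[
B=FD_D,\qquad C=D_{D^*}G,\qquad A=-FD^*G+D_{F^*}LD_G,
\]
with unique contractions $F:\sD_D\to\sH$, $G:\sH\to\sD_{D^*}$ and $L:\sD_G\to\sD_{F^*}$; see \cite[Theorem 4.6]{Arl}. By \cite[Theorem 5.3 and Proposition 6.1]{Arl}, the systems
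\begin{align*}
\zeta_1&=\left\{\begin{bmatrix}GF&GD_{F^*}\\ LD_GF&LD_GD_{F^*}\end{bmatrix};\sD_D,\sD_{D^*},\sD_{F^*}\right\},\\
\zeta_2&=\left\{\begin{bmatrix}GF&GD_{F^*}L\\ D_GF&D_GD_{F^*}L\end{bmatrix};\sD_D,\sD_{D^*},\sD_G\right\}
\end{align*}
are passive realizations of $\Theta_1$.

\begin{proposition}\label{step}
The systems $\tau_{\lambda,1}$ and $\tau_{1,\lambda}$ are unitarily equivalent to $\zeta_2$ and $\zeta_1$, respectively. The identifications of the input and output spaces depend only on $D=\Theta(0)$.
\end{proposition}

\begin{proof}
For a dilation $\wh\tau$ the operators $\wh F$ and $\wh G^*$ are isometries, $F=P_\sH\wh F$ and $G=\wh G\uphar\sH$. For the pair $(\lambda,1)$ the definitions give
\[
\wh\sH'=\ker\wh C,\qquad U\wh\sH'=\ker\wh B^*,\qquad \sN_{\lambda,1}\oplus\wh\sH'=\wh\sH .
\]
Hence $U^*\wh F:\sD_D\to\sM_{\lambda,1}$ and $\wh G^*:\sD_{D^*}\to\sN_{\lambda,1}$ are unitary. They depend only on $D$, since for constant functions $u,y$
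\[
U^*\wh FD_Du=\pi u-\rho Du,\qquad \wh G^*D_{D^*}y=\rho y-\pi D^*y .
\]
Let $P'=I-\wh G^*\wh G$ be the projection of $\wh\sH$ onto $\wh\sH'$. The map $P'h\mapsto D_Gh$, $h\in\sH$, identifies the state space of $\tau_{\lambda,1}$ with $\sD_G$.

From $\wh A\wh C^*=-\wh BD^*$ we get $\wh A\wh G^*=-\wh FD^*$. So for $u\in\sD_D$ and $h\in\sH$,
\[
U(U^*\wh Fu+P'h)=\wh Fu+\wh Ah+\wh FD^*Gh=z+g_+,
\]
where $z=Fu+D_{F^*}LD_Gh\in\sH$ and $g_+\in\cG_+\subset\wh\sH'$. Under our identifications the output is $Gz$ and the new state is $D_Gz$. This is the system $\zeta_2$. The statement about $\zeta_1$ follows from \eqref{dual}.
\end{proof}

\subsection{The main theorem}
For a passive system and $u=\sum_{k\ge0}\xi^{-k-1}u_k\in H^2_-(\sM)$ put
\[
\cC_\tau u=\sum_{k\ge0}A^kBu_k=P_\sH\pi u .
\]
For two passive realizations of one function we write $\tau^1\preceq\tau^2$ if $\|\cC_{\tau^1}u\|\le\|\cC_{\tau^2}u\|$ for all $u$. A passive realization is \emph{optimal} if it precedes all others \cite{AKP}. Suppose two controllable realizations precede each other. Then $\cC_{\tau^1}u\mapsto\cC_{\tau^2}u$ extends to a unitary similarity between them. So $\preceq$ is a partial order on the unitary similarity classes of controllable passive realizations.

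\begin{theorem}\label{main}
Let $\Theta\in\bS(\sM,\sN)$ and let $(\beta,\gamma)$ be any inner pair. Systems are considered up to unitary similarity.
\begin{enumerate}
\item The map $\tau\mapsto\tau_{\beta,\gamma}$ takes the passive realizations of $\Theta$ onto the passive realizations of $\Theta_{\beta,\gamma}$.
\item It preserves the classes of isometric, co-isometric and conservative systems, and also the classes of controllable isometric, observable co-isometric and simple conservative systems.
\item Under the hypotheses of Theorem~\ref{two}, the law \eqref{law} holds for all passive realizations of $\Theta$. In particular, $(\tau_{\beta,\gamma})_{b,c}=\tau_{b\beta,c\gamma}$ for all scalar inner $b,c$.
\item $\tau^1\preceq\tau^2$ if and only if $\tau^1_{\beta,1}\preceq\tau^2_{\beta,1}$. The system $\tau$ is optimal if and only if $\tau_{\beta,1}$ is optimal.
\item The map $\tau\mapsto\tau_{\beta,1}$ is an order isomorphism from the controllable passive realizations of $\Theta$ onto those of $\Theta_{\beta,1}$.
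\item If $\tau$ is minimal and optimal, then so is $\tau_{\beta,1}$. Every minimal passive realization of $\Theta_{\beta,1}$ equals $\tau_{\beta,1}$ for exactly one minimal passive realization $\tau$ of $\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a simple conservative realization $\tau^0$ of $\Theta$.

(1) By \eqref{def}, $\wh\tau_{\beta,\gamma}$ is a dilation of $\tau_{\beta,\gamma}$, so the latter is a passive realization of $\Theta_{\beta,\gamma}$. Conversely, let $\sigma=\wh\sigma/(\cG_-,\cG_+)$ be a passive realization of $\Theta_{\beta,\gamma}$. By Proposition~\ref{param}, $\wh\tau=\tau^0[\wh\sigma]$ realizes $\Theta$ and $\wh\tau_{\beta,\gamma}=\wh\sigma$. The system operator of $\wh\sigma$ is a restriction of that of $\wh\tau$, so $\cG_\pm$ have the required invariance in $\wh\tau$ as well. Then $\tau=\wh\tau/(\cG_-,\cG_+)$ satisfies $\tau_{\beta,\gamma}=\sigma$.

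(2) The conditions $\cG_+=\{0\}$ and $\cG_-=\{0\}$ pass to \eqref{def}. By Lemma~\ref{basic}(1), so do the conditions $\cG_-=\sU_*(\wh\tau)$ and $\cG_+=\sU(\wh\tau)$, and the simplicity of $\wh\tau$. In view of \eqref{co}, each of the six classes is described by a combination of these conditions.

(3) Apply Theorem~\ref{two} to $\wh\tau$, and use $\wh\tau_{\beta,\gamma}$ as the dilation of $\tau_{\beta,\gamma}$. Both sides of \eqref{law} are then obtained from $\wh\tau_{\beta_2,\gamma_2}$ by removing the intersections of $\cG_\pm$ with its state space.

(4) Put $\sU^0=\sU(\tau^0)$. We may assume that the dilation $\wh\tau$ of $\tau$ is the orthogonal sum of $\tau^0$ and a unitary operator on a space $\sH_u$. Then $\cG_+\subset\sU^0\oplus\sH_u$. Define
\[
R_\tau=P_{\sU^0}P_{\cG_+}\uphar\sU^0 .
\]
For $u\in H^2_-(\sM)$ the vector $\pi u$ is orthogonal to $\cG_-$ and to $\sH_u$. Therefore
\[
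\|\cC_\tau u\|^2=\|\cC_{\tau^0}u\|^2-\|P_{\cG_+}\pi u\|^2
=\|\cC_{\tau^0}u\|^2-(R_\tau P_{\sU^0}\pi u,\,P_{\sU^0}\pi u).
\]
The vectors $P_{\sU^0}\pi u$ are dense in $\sU^0$. Indeed, if $g\in\sU^0$ is orthogonal to all of them, then $\pi^*g\in H^2\cap H^2_-=\{0\}$, and $g=0$ because $\tau^0$ is simple. It follows that
\begin{equation}\label{order}
\tau^1\preceq\tau^2\iff R_{\tau^1}\ge R_{\tau^2}.
\end{equation}

Now carry out the same construction for $\tau_{\beta,1}$, using the simple system $\tau^0_{\beta,1}$ and the dilation $\wh\tau_{\beta,1}$. By Lemma~\ref{basic}(1), the spaces $\sU^0$, $\sH_u$ and $\cG_+$ do not change. Hence $R_{\tau_{\beta,1}}=R_\tau$, and \eqref{order} gives the first assertion. The second follows from the first and (1).

(5) Let $\gamma=1$, so that $\cG_+\subset\wh\sH'$. By Lemma~\ref{basic}(1),
\begin{equation}\label{ctrl}
\bigl(\sU_*(\wh\tau)\cap\cG_+^\perp\bigr)\cap\wh\sH'=\sU_*(\wh\tau_{\beta,1})\cap\cG_+^\perp .
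\end{equation}
Together with \eqref{co}, this shows that controllability is preserved. If the system $\sigma$ in the proof of (1) is controllable, take instead
\[
\tau=\wh\tau/(\sU_*(\wh\tau)\cap\cG_+^\perp,\ \cG_+).
\]
This system is controllable, and $\tau_{\beta,1}=\sigma$ by \eqref{ctrl}. Injectivity and the statement about the order follow from (4).

(6) If $\tau$ is minimal and optimal, then $\sigma=\tau_{\beta,1}$ is controllable and optimal. The compression of $\sigma$ to $\sU(\sigma)^\perp$ is a passive realization of the same function, and its operator $\cC$ is $P_{\sU(\sigma)^\perp}\cC_\sigma$. Optimality forces $\ran\cC_\sigma\perp\sU(\sigma)$. This range is dense, so $\sigma$ is observable.

A minimal $\sigma$ has exactly one controllable preimage $\tau=\wh\tau/(\cG_-,\cG_+)$, by (5). Since $\sigma$ is observable,
\[
\cG_+\subset\sU(\wh\tau)\cap\cG_-^\perp\subset\sU(\wh\tau_{\beta,1})\cap(\cG_-\cap\wh\sH')^\perp=\cG_+ .
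\]
So $\tau$ is observable by \eqref{co}.
\end{proof}

\begin{remark}
By part (3) and Proposition~\ref{step}, $n$ steps of type $\zeta_2$ and $m$ steps of type $\zeta_1$, taken in any order, lead to a system unitarily equivalent to $\tau_{\lambda^n,\lambda^m}$. Thus $\Theta_{\lambda^n,\lambda^m}$ coincides with $\Theta_{n+m}$, and the case of a simple conservative $\tau$ is Theorem~\ref{old}.

By \eqref{dual}, parts (4)--(6) have counterparts for $\tau\mapsto\tau_{1,\gamma}$. This map is a bijection on observable passive realizations. It preserves the minimal $(*)$-optimal one, which is the adjoint of a minimal optimal system \cite{AKP}.

Minimality alone need not be preserved. The function $\Theta=\lambda/4$ has the minimal passive realization with $T=\frac12\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Both $\zeta_1$ and $\zeta_2$ then have a one-dimensional state space, while $\Theta_1=1/4$ is constant.
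\end{remark}

\section{Two counterexamples}

\subsection{The composition law without tameness}
One would like to have Theorem~\ref{two} for all nested inner pairs. This fails even when the first reduction is the ordinary Schur step.

\begin{theorem}\label{nontrans}
There are a Schur function $\Theta$ and a bi-inner function $\beta$ such that the set $\{\Psi_1:\Psi\in\bS(\Theta;\lambda\beta,1)\}$ is not of the form $\bS(\Theta_1;\beta',\gamma')$ for any inner pair. Consequently, for a conservative realization $\tau$ of $\Theta$, the system $\tau_{\lambda\beta,1}$ is not a reduction of $\tau_{\lambda,1}$.
\end{theorem}

\begin{proof}
Let $S$ be the shift $e_k\mapsto e_{k+1}$ on $\ell^2(\dZ)$. For $j\ge1$ put
\[
\varepsilon_j=4^{-j},\qquad t_j=(1-\varepsilon_j^2)^{1/2},\qquad N_j=2\varepsilon_j^{-4}.
\]
On $\sM=\sN=\bigoplus_{j\ge1}\ell^2(\dZ)$ define $\Theta$ by \eqref{alg}, with
\[
\Gamma=\Theta(0)=\bigoplus t_jI,\qquad \Theta_1\equiv-\bigoplus t_jS .
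\]
Then
\[
E:=D_\Gamma(I+\lambda\Theta_1\Gamma)^{-1}=\bigoplus E_j,\qquad E_j=\varepsilon_j(I-t_j^2\lambda S)^{-1}.
\]
For any Schur function $\Psi$ with $\Psi(0)=\Gamma$, formula \eqref{alg} gives
\begin{equation}\label{diff}
\Psi-\Theta=\lambda E\,(\Psi_1-\Theta_1)(I+\lambda\Gamma\Psi_1)^{-1}D_\Gamma .
\end{equation}

On $\dT$ consider the functions
\[
v_j=N_j^{-1/2}\sum_{k=0}^{N_j-1}\xi^ke_k,\qquad
\kappa_j=\varepsilon_j^{-1}(I-t_j^2\bar\xi S^*)v_j .
\]
Pointwise, $\|v_j\|=1$ and $\|v_j-\bar\xi S^*v_j\|=(2/N_j)^{1/2}=\varepsilon_j^2$. Hence $\|\kappa_j\|\le2\varepsilon_j$, and $\kappa=\bigoplus2^j\kappa_j$ is a bounded function. Also $E_j^*\kappa_j=v_j$. The set
\[
\{g\in H^2(\sN):\ \text{the function }(g(\xi),\kappa(\xi))\text{ belongs to }\xi H^2\}
\]
is a closed shift-invariant subspace, so it equals $\beta H^2$ with $\beta$ inner. It contains the copy of $\xi^{N_j}H^2(\ell^2(\dZ))$ in the $j$-th summand for each $j$. Therefore $\beta L^2=L^2(\sN)$, and $\beta$ is bi-inner.

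Let $f_j$ be the polynomial $2^{-j}v_j$ placed in the $j$-th summand. Then $(Ef_j,\kappa)\equiv1$ on $\dT$, so
\begin{equation}\label{dense}
E(f_1-f_j)\in\beta H^2,\qquad Ef_1\notin\beta H^2,\qquad \|f_j\|_\infty\to0 .
\end{equation}

Fix a unit vector $e$ in the first summand, and write $(f\otimes e)u=(u,e)f$. Let $f$ be a polynomial with values in the first $n$ summands. For small $\delta>0$ the function $\Psi_1=\Theta_1+\delta f\otimes e$ is in the Schur class. Let $\Psi$ have $\Psi(0)=\Gamma$ and first iterate $\Psi_1$. By \eqref{diff},
\[
\Psi-\Theta=\delta\lambda(Ef)\eta,\qquad \eta u=\bigl((I+\lambda\Gamma\Psi_1)^{-1}D_\Gamma u,\,e\bigr).
\]
The sum of the first $n$ summands reduces $\Gamma$ and $\Psi_1$, and there $\|\Gamma\|<1$. So on this sum $(I+\lambda\Gamma\Psi_1)^{-1}D_\Gamma$ is invertible in $H^\infty$, and $\eta$ maps $H^2(\sM)$ onto $H^2$. By \eqref{coset},
\[
\Psi\in\bS(\Theta;\lambda\beta,1)\iff Ef\in\beta H^2 .
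\]

Suppose that the set in the theorem equals $\bS(\Theta_1;\beta',\gamma')$. Then for all such $f$,
\[
f\otimes e\in\beta'H^\infty\gamma'\iff Ef\in\beta H^2 .
\]
By \eqref{coset} the space $\beta'H^\infty\gamma'$ is norm closed, and this contradicts \eqref{dense}. The last assertion follows from Proposition~\ref{step}, because \eqref{law} implies \eqref{lawf}.
\end{proof}

\subsection{Inner Schur iterates}
If $\|\Gamma_0\uphar\sD_{\Gamma_0}\|<1$, then $\Theta$ is inner if and only if $\Theta_1$ is inner \cite[Corollary 5.4]{Arl}. Without this hypothesis there is no relation at all.

\begin{theorem}\label{pattern}
For every set $\Lambda\subset\{0,1,2,\dots\}$ there is a Schur function $\Theta$, with non-terminating Schur algorithm, such that $\Theta_n$ is bi-inner for $n\in\Lambda$ and is neither inner nor co-inner for $n\notin\Lambda$.
\end{theorem}

The proof uses chains of finite-dimensional systems. Let $M_j$, $j\in\dZ$, be contractions on $\dC^d=\dC\oplus\dC^{d-1}$. Regard each as a system with scalar transfer function $f_j$, and assume that its state operator has spectral radius less than one. On $\bigoplus_{j\in\dZ}\dC^d$ let $J$ be the unitary operator that moves the first coordinate of each cell to the next cell and fixes the other coordinates. We call $A=J\bigoplus M_j$ the \emph{chain} of the $M_j$.

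\begin{lemma}\label{chain}
For $x$ in the $j$-th cell there is $g\in H^2$ such that
\[
\lim_{n\to\infty}\|A^nx\|^2=\int_\dT|g|^2\prod_{i>j}|f_i|^2\,dm .
\]
If $x$ is the first basis vector of the cell, then $g=\lambda f_j$.
\end{lemma}

\begin{proof}
Let $(u_i(n),h_i(n))$ be the component of $A^nx$ in the $i$-th cell. It is zero for $i<j$, and
\[
(u_{i+1}(n+1),h_i(n+1))=M_i(u_i(n),h_i(n)).
\]
Put $g_i=\sum_nu_i(n)\lambda^n$. Then $g_{i+1}=\lambda f_ig_i$ for $i>j$. By induction on $i$ and the assumption on the spectral radii, $g_i\in H^2$ and $h_i(n)\to0$ as $n\to\infty$. Hence the total energy lost in the $i$-th cell, $\sum_n\|D_{M_i}(u_i(n),h_i(n))\|^2$, equals $\|g_i\|^2-\|g_{i+1}\|^2$ for $i>j$ and $\|x\|^2-\|g_{j+1}\|^2$ for $i=j$. Summing over $i$ gives
\[
\|x\|^2-\lim_n\|A^nx\|^2=\|x\|^2-\lim_i\|g_i\|^2 .
\]
It remains to take $g=g_{j+1}$.
\end{proof}

The operator $A^*$ is unitarily equivalent to $J^*\bigoplus M_j^*$. This is a chain in the opposite direction with transfer functions $f_j^\sim$, so the lemma applies to it too.

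\begin{proof}[Proof of Theorem~\ref{pattern}]
For $0<a<1$ put
\[
p=\sqrt{1-a^2},\quad r=\frac{2a}{1+a^2},\quad q=\frac{1-a^2}{1+a^2},\qquad
M(a)=\begin{bmatrix}a&-pr&apq\\ p&ar&-a^2q\\ 0&q&ar\end{bmatrix}.
\]
Let $M^{(d)}(a)$ be the upper left $d\times d$ corner. For $d=3,2,1$ the matrix $M^{(d)*}M^{(d)}$ equals, respectively,
\begin{equation}\label{diag}
{\rm diag}(1,1,a^2),\qquad {\rm diag}(1,r^2),\qquad a^2 .
\end{equation}
The corresponding transfer functions are
\[
f^{(3)}=\frac{a(1-\lambda)^2}{(1-a(r+iq)\lambda)(1-a(r-iq)\lambda)},\qquad
f^{(2)}=\frac{a-r\lambda}{1-ar\lambda},\qquad f^{(1)}=a,
\]
and the state operators have spectral radius at most $a$. Since $|r\pm iq|=1$, we have $|f^{(3)}(\xi)|\le1/4$ on the arc $|1-\xi|\le(1-a)/2$. Also
\begin{equation}\label{small}
\int_\dT(1-|f^{(2)}|^2)\,dm=\frac{p^2q^2}{1-a^2r^2}\le q^2\le4(1-a)^2 .
\end{equation}

Let $a_j=1-(|j|+2)^{-1}$. The series $\sum(1-a_j)$ diverges in both directions. So we can choose $\omega_j\in\dT$ such that the arcs $|1-\omega_j\xi|\le(1-a_j)/2$ cover every point of $\dT$ infinitely often, both for $j>0$ and for $j<0$. Let $A^{(d)}$ be the chain of the matrices $\omega_jM^{(d)}(a_j)$. Their transfer functions are $f^{(d)}_j(\lambda)=\omega_jf^{(d)}(\omega_j\lambda)$, with $a=a_j$.

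For $d=3$ and $d=1$ all the products $\prod_{i>j}|f^{(d)}_i|$ and $\prod_{i<j}|f^{(d)}_i|$ vanish on $\dT$. By Lemma~\ref{chain}, the powers of $A^{(d)}$ and of its adjoint tend strongly to zero. For $d=2$, \eqref{small} shows that $\sum_i(1-|f_i^{(2)}|^2)$ is integrable, so these products are positive almost everywhere. Hence neither the powers of $A^{(2)}$ nor those of its adjoint tend strongly to zero.

By \eqref{diag}, for $d=3,2$ the operator $A^{(d-1)}$ is the compression of $A^{(d)}$ to $\ker D_{A^{(d)}}$, and $\ker D_{A^{(1)}}=\{0\}$. Let $\Phi$ be the characteristic function of the completely non-unitary contraction $A^{(3)}$. By Theorem~\ref{old}, $\Phi$ and $\Phi_2$ are bi-inner, $\Phi_1$ is neither inner nor co-inner, and $\Phi_3$ is a unitary constant. The later iterates act between zero spaces.

Put $\Psi^{(0)}=\Phi_1$ and $\Psi^{(N)}=\lambda^{N-1}\Phi$ for $N\ge1$. The $N$-th iterate of $\Psi^{(N)}$ is neither inner nor co-inner, and all its other iterates are bi-inner. The algorithm \eqref{alg} commutes with orthogonal sums. So we may take for $\Theta$ the orthogonal sum of the $\Psi^{(N)}$, $N\notin\Lambda$, and a scalar infinite Blaschke product. The last summand has inner iterates and keeps the algorithm from terminating.
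\end{proof}

\end{document}
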